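\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}

\title{Random sequential adsorption with diffusion:\\ A lattice contraction approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random sequential adsorption of $k$-mers on $\Z$ when the adsorbed $k$-mers diffuse. Nielaba and Privman predicted in 1992 that the fraction of vacant sites decays like $t^{-1/(k-1)}$ for $k\ge4$, with $k=3$ as a borderline case. We prove this prediction, and we show that for $k=3$ the fraction has order $\sqrt{(\log t)/t}$. The upper and lower bounds match up to constant factors, for all positive adsorption and diffusion rates. The proof treats the vacant sites as an exclusion process on a lattice that shrinks at every adsorption, and uses a family of supermartingales that survive this shrinking.
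\end{abstract}

\section{Introduction}

Random sequential adsorption is the basic model for filling space irreversibly with objects that cannot overlap. In its one-dimensional lattice version, blocks of $k$ consecutive sites, called $k$-mers, are requested at Poisson times, and a request is granted if all of its sites are vacant. The process jams exponentially fast, leaving a positive fraction of the sites in gaps that are too short to use. If the adsorbed objects can move, as proteins on a surface may, short gaps eventually merge and the coverage tends to one. The question is then how fast it does so.

We answer this question for every $k\ge3$. An adsorption needs $k$ vacant sites to meet. If the vacant sites were scattered independently with density $u$, this would happen at a rate proportional to $u^k$, and $u(t)$ would have order $t^{-1/(k-1)}$. Nielaba and Privman \cite{NP} conjectured that this is the true order for $k\ge4$. We prove their conjecture, and we show that for trimers the same reasoning is off by a factor of order $\sqrt{\log t}$.

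There are two obstacles: 1) the vacant sites are not independent random walks, since they cannot pass each other and each adsorption changes the lattice on which they effectively move, and 2) the duality that solves two-body reactions is not available. We deal with the first by noting that, although an adsorption pulls the remaining vacancies closer together, the new configuration is dominated by the old one from the point of view of any single observer. As a result, factorial moments centered at one observer are supermartingales. Products of such supermartingales for distant observers then take the place of duality.

The harder half of the result is the lower bound. For it we must exclude the gradual formation of large regions without vacancies, and we do so with a convex functional of the local density whose total increase over all time is small. We determine the order of the decay only. We do not identify the asymptotic constant, and we do not treat rods on the continuous line.

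Section~\ref{S.Lit} discusses earlier work. Section~\ref{S.Model} defines the model and states the results, which are proved in Section~\ref{S.Proofs}. The standard estimates that we use are stated in the Appendix.

\section{Literature review}\label{S.Lit}

Without diffusion the model goes back to Flory \cite{Flory}, and its continuous version to R\'enyi \cite{Renyi}; see \cite{Evans} for a survey. It can be solved exactly because an adsorbed object splits the line into two independent parts. Diffusion destroys this property.

Privman and Nielaba \cite{PN} studied diffusing dimers and found a $t^{-1/2}$ approach to full coverage. Exact calculations for dimers with special rates are given by Grynberg and Stinchcombe \cite{GS}. For $k\ge4$, Nielaba and Privman \cite{NP} proposed the exponent $1/(k-1)$ on the basis of simulations and of an analogy with the reaction $kA\to\emptyset$. Privman and Barma \cite{PB} developed a mean-field theory together with criteria for its validity. They concluded that it applies for $k\ge4$, while trimers are marginally affected by fluctuations. A logarithmic correction for $k=3$ is mentioned as a possibility in \cite{NPW}. These arguments are not rigorous, and we are not aware of an earlier proof of the decay rate for any $k\ge3$.

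The nearest rigorous work concerns reacting random walks that move independently on a fixed lattice. Bramson and Griffeath \cite{BG} found the density for two-body reactions, van den Berg and Kesten \cite{BK} justified a rate equation without duality in high dimensions, and Stephenson \cite{St} considered reactions with a threshold number of particles, also in high dimensions. For three-body annihilation on the line, Lee \cite{Lee} predicted the order $\sqrt{(\log t)/t}$ by renormalization. Our upper bound uses the idea from \cite{BG} of grouping nearby particles and waiting for each group to meet. Our treatment of the motion between adsorptions is a form of Liggett's comparison inequality for symmetric exclusion \cite[Chapter VIII]{Liggett}.

\section{Model description}\label{S.Model}

We first define the process and state the main theorem. We then describe the coordinates in which the proofs are carried out.

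\subsection{The fraction of vacant sites}

Fix $k\ge3$ and $\lambda>0$. At time zero every site of $\Z$ is vacant. For each $x$, requests for the sites $\{x,\dots,x+k-1\}$ arrive at rate $\lambda$, and a $k$-mer is placed there if all of them are vacant. We call this a {\em deposition}. Each $k$-mer tries to move by one site to the left and to the right, at rate one in each direction, and succeeds if the site that it would enter is vacant. Other diffusion rates reduce to this one by a change of time scale.

This is a translation invariant particle system of finite range. Let $u(t)$ be the probability that a given site is vacant at time $t$. Moves conserve vacancies, so $u$ is non-increasing. For $t\ge3$ define
$$g(t)=\begin{cases}\log t,&k=3,\\ 1,&k\ge4,\end{cases}\qquad\text{and}\qquad a(t)=\left(\frac{g(t)}{t}\right)^{1/(k-1)}.$$

\begin{theorem}\label{T.main}
For every $k\ge3$ and $\lambda>0$ there are constants $0<c<C<\infty$ such that
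$$c\,a(t)\le u(t)\le C\,a(t)\qquad\text{for all }t\ge3.$$
That is, $u(t)$ has order $\sqrt{(\log t)/t}$ when $k=3$, and order $t^{-1/(k-1)}$ when $k\ge4$.
\end{theorem}

\subsection{The contracted lattice}

A {\em cell} is either a vacant site or an adsorbed $k$-mer, so that the cells partition $\Z$. Put a {\em mark} on one cell, and number the cells consecutively so that the marked one has position $0$. Let $\eta\subseteq\Z$ be the set of positions of the vacant cells, which we call {\em particles}. Distances are measured in positions unless we say otherwise. The set $\eta$ evolves as a Markov process with two kinds of transitions:
\begin{itemize}
\item[i)] The contents of positions $x$ and $x+1$ are swapped at rate one. The mark stays at position $0$.
\item[ii)] At rate $\lambda$, each block $B\subseteq\eta$ of $k$ consecutive positions collapses to a single position with no particle. The positions are then renumbered so that the mark is again at $0$. We write $\eta^B$ for the result.
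\end{itemize}
Several positions may be marked at once. A collapsing block passes all of its marks to the new position. Marks keep their order, the distance between two marks never increases, and if every position is marked initially then this remains true.

For $F\ge0$, let $Q_t[F]$ be the expectation of $F(\eta)$ on the event that site $0$ is the left end of a cell at time $t$, with that cell marked. Thus $Q_t$ is a finite measure, with
$$Q_t[1]=u(t)+\frac{1-u(t)}{k}\qquad\text{and}\qquad Q_t(0\in\eta)=u(t).$$
We write $P_t$ and $E_t$ for the marked process $(\eta_r)_{r\ge0}$ started from $Q_t$, and $P^\eta$ and $E^\eta$ when it starts from a given configuration. The measure $Q_t$ is invariant under shifts of $\eta$, and
\begin{equation}\label{eq:transport}
Q_{t+r}[F]=E_t\left[F(\eta_r)/n_r\right]\le E_t[F(\eta_r)],
\end{equation}
where $n_r$ is the number of marks at position $0$ at time $r$ when all positions are marked initially. Both facts follow from the mass transport principle on the original lattice. For the first, each cell sends mass to its right neighbor. For the second, each cell present at time $t$ sends mass $F/n_r$ to the cell that carries its mark at time $t+r$.

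Let $p_v$ be the kernel at time $v$ of the random walk on $\Z$ with generator $\Delta\varphi(x)=\varphi(x+1)+\varphi(x-1)-2\varphi(x)$. We measure the local density by
$$\rho_v(x)=\sum_{y\in\eta}p_v(y-x),\qquad \rho_v=\rho_v(0).$$
Shift invariance and Jensen's inequality show that
\begin{equation}\label{eq:jensen}
Q_t[f(\rho_v)]\text{ is non-increasing in $v$ for every convex }f.
\end{equation}
Finally, define
$$Y(t)=\sup_{s\ge3}\ \frac{u(s)}{a(s)}\,\min\{1,s/t\}^2 .$$
Note that $Y(t)$ is non-increasing, $t^2Y(t)$ is non-decreasing, and $u\le aY$.

\begin{proposition}\label{P.upper}
We have $u(t)\le Ca(t)$, so $Y$ is bounded. Moreover, for every integer $m\ge1$, all large $t$ and all $v\ge a(t)^{-2}$,
$$Q_t[\rho_v^m]\le C_m\,Y(t)\,a(t)^m .$$
\end{proposition}

Theorem~\ref{T.main} shows that $Y$ is also bounded away from zero. Until that has been proved, we must keep the factor $Y$ in every error term.

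\section{Proofs}\label{S.Proofs}

Throughout, $t$ is large, and $c,C$ are positive constants that depend only on $k$, $\lambda$ and the order of the moment being estimated. We write $a,g,u,Y$ for the values at time $t$.

A {\em profile} is a summable even function $\varphi:\Z\to[0,\infty)$ that is non-increasing in $|x|$. Each $p_v$ is a profile. Set
$$\langle\eta,\varphi\rangle=\sum_{x\in\eta}\varphi(x),\qquad e_j(\eta,\varphi)=\sum_{I\subseteq\eta,\,|I|=j}\ \prod_{x\in I}\varphi(x).$$
If $\langle\eta,\varphi\rangle\ge2j\varphi(0)$ then $j!\,e_j\ge(\langle\eta,\varphi\rangle/2)^j$. Hence
\begin{equation}\label{eq:ej}
e_j(\eta,\varphi)\le\langle\eta,\varphi\rangle^j\le C\left(e_j(\eta,\varphi)+\varphi(0)^{j-1}\langle\eta,\varphi\rangle\right).
\end{equation}
For a deposition on a block $B$, we always write $b$ for the point of $B$ nearest to the mark. The first lemma contains the domination property mentioned in the Introduction.

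\begin{lemma}\label{L.collapse}
For every profile $\varphi$ and every block $B\subseteq\eta$,
$$\varphi(b)\le\langle\eta,\varphi\rangle-\langle\eta^B,\varphi\rangle\le k\varphi(b)\qquad\text{and}\qquad e_j(\eta^B,\varphi)\le e_j(\eta\setminus\{b\},\varphi).$$
In particular, the deposition lowers $e_k(\eta,\varphi)$ by at least $\prod_{x\in B}\varphi(x)$.
\end{lemma}

\begin{proof}
No surviving particle moves away from the mark, which gives the bound $k\varphi(b)$. For the other claims, it is enough to match the points of $\eta^B$ with distinct points of $\eta\setminus\{b\}$ that are at least as close to $0$.

Suppose that $b>0$, and let $b=x_1<x_2<\cdots$ be the particles in $[b,\infty)$. The particle at $x_{i+k}$ goes to $x_{i+k}-(k-1)\ge x_{i+1}$, and we match it with $x_{i+1}$. The particles to the left of $b$ do not move. The case $b<0$ is symmetric.

If $b=0$, let $l=\max B$, and let $x_1<x_2<\cdots$ be the particles in $[1,\infty)$. The particle at $x_{i+l}$ goes to $x_{i+l}-l\ge x_i$, and we match it with $x_i$. The negative side is treated in the same way.
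\end{proof}

A transition at distance $x\ge1$ from the mark therefore changes these functionals by $O(\varphi(x-1))$. Since this is summable, Dynkin's formula applies to them by truncation of $\varphi$.

Given $R\ge1$ and $h>0$, let $M_r=\langle\eta_r,p_{R+h-r}\rangle$ for $0\le r\le h$. Let $A_r$ be the total decrease of $M$ caused by depositions up to time $r$, and define $N_r$ by
$$M_r=M_0+N_r-A_r .$$
We call this the {\em decomposition with parameters} $(R,h)$, and we write $N^*=\sup_{r\le h}|N_r|$.

\begin{lemma}\label{L.mart}
The following hold for every initial configuration $\eta$ and every $j\ge1$.
\begin{itemize}
\item[a)] $N$ is a martingale, and $e_j(\eta_r,p_{R+h-r})$ is a supermartingale.
\item[b)] $E^\eta[(N^*)^{2j}]\le C\min\{1,h/R\}\,R^{-j/2}\left(M_0^j+R^{-(j-1)/2}M_0\right)$.
\item[c)] For $\ell\ge1$, the sum of $e^{-|b|/\ell}$ over all depositions up to time $\ell^2$ has expectation at most $C\sum_{x\in\eta}e^{-|x|/\ell}$.
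\end{itemize}
\end{lemma}

\begin{proof}
The generator of the swaps sends $e_j(\eta,\varphi)$ to
\begin{equation}\label{eq:swap}
\sum_{x\in\eta}\Delta\varphi(x)\,e_{j-1}(\eta\setminus\{x\},\varphi)-\sum_{x,x+1\in\eta}(\varphi(x+1)-\varphi(x))^2\,e_{j-2}(\eta\setminus\{x,x+1\},\varphi),
\end{equation}
where $e_0=1$ and $e_{-1}=0$. For $\varphi=p_{R+h-r}$ the first sum cancels the time derivative. Together with Lemma~\ref{L.collapse}, this gives (a).

By (a) and \eqref{eq:ej}, we have $E^\eta[M_r^j]\le C(M_0^j+R^{-(j-1)/2}M_0)$. Put $v=R+h-r$. By \eqref{eq:heat} and \eqref{eq:grad}, the jumps of $N$ are at most $C/R$, and its predictable quadratic variation grows at rate at most $Cv^{-3/2}M_r$. Since $\int_R^{R+h}v^{-3/2}dv\le C\min\{1,h/R\}R^{-1/2}$, part (b) follows from Theorem~\ref{T.BR} and Jensen's inequality.

For (c), the profile $\varphi(x)=e^{-|x|/\ell}$ satisfies $\Delta\varphi\le C\ell^{-2}\varphi$, and each deposition lowers $\langle\eta,\varphi\rangle$ by at least $\varphi(b)$. Now apply Gronwall's inequality.
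\end{proof}

The next lemma provides the depositions needed for the upper bound. In it we label the particles from left to right, so that they keep their order.

\begin{lemma}\label{L.group}
Let $D$ be large. Suppose that $k$ consecutive particles lie in an interval of length $D$ contained in $[-\ell,\ell]$. With probability at least $cD^{3-k}/g(D)$, one of them is removed by time $D^2$, by a deposition with $|b|\le\ell+CD\sqrt{\log D}$.
\end{lemma}

\begin{proof}
We follow the group until it first loses a member. Let $\xi\in\Z_+^{k-1}$ list the numbers of empty positions between its successive members. Other depositions do not change $\xi$, and other particles can only suppress outward jumps of the two extreme members. Let $\xi'$ be the same vector for $k$ exclusion particles that are alone on $\Z$ and use the same jump clocks. Every clock ring preserves the coordinatewise inequality $\xi\le\xi'$.

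The process $\xi'$ is the walk on $\Z_+^{k-1}$ described after Theorem~\ref{T.Delmotte}. If $q_v$ is its kernel, then it hits $0$ by time $D^2-1$ with probability at least
$$\int_0^{D^2-1}q_v(\xi,0)\,dv\Big/\int_0^{D^2}q_v(0,0)\,dv\ \ge\ cD^{3-k}/g(D).$$
If the group is still intact at that moment, it forms a block. It then loses a member within one unit of time with probability at least $c$.

It remains to locate the deposition. Let $x(r)$ be the position of the rightmost member, let $\beta=\sqrt{\log D}/D$, and set
$$\Gamma_r=\beta^{-1}+\sum_{y\in\eta_r,\ 0<y\le x(r)}(\cosh\beta y-1).$$
Depositions do not increase $\Gamma$, and the swaps give it a drift of at most $C\beta^2\Gamma$. Also $\Gamma_0\le C\beta^{-1}e^{\beta\ell}$. By the maximal inequality, $x(r)$ exceeds $\ell+C_1D\sqrt{\log D}$ before time $D^2$ with probability at most $D^{C-C_1}$. The leftmost member is handled symmetrically, and we take $C_1$ large.
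\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.upper}]
By H\"older's inequality we may assume that $m=1$ or that $m$ is even. Let $H(t)=Q_t[\rho_t^m]$. Take a large constant $L$, put $D=\lceil1/(La)\rceil$ and $h=D^2$, and use the decomposition with parameters $(t+h,h)$ under $P_t$. By \eqref{eq:transport} and \eqref{eq:jensen},
$$H(t+h)\le E_t[M_h^m]\qquad\text{and}\qquad Q_t[M_0^m]\le H(t).$$
Let $\bar\rho=t^{-1/2}|\eta\cap[-\sqrt t,\sqrt t]|$. Then $M_0\ge c\bar\rho$. Also $H(t)\le CQ_t[\bar\rho^m]$, by \eqref{eq:heat}, shift invariance and Minkowski's inequality.

Cutting $[-\sqrt t,\sqrt t]$ into intervals of length $D$, we find at least $\sqrt t\,(\bar\rho-3kLa)/k$ disjoint groups as in Lemma~\ref{L.group}. For large $L$ and $t$ we have $CD\sqrt{\log D}\le\sqrt t$, so each deposition provided by that lemma lowers $M$ by at least $c/\sqrt t$. A deposition meets at most $k$ groups. Since $a^{k-1}=g/t$, we obtain
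\begin{equation}\label{eq:loss}
E^\eta[A_h]\ge cL^{k-1}\frac ht\,(\bar\rho-3kLa)^+ .
\end{equation}

For even $m$ we have $M_h^m\le(M_0+N_h)^m-(M_0+N_h)^{m-1}A_h$. If $M_0+N_h<M_0/2$, then $A_h\le M_0/2\le|N_h|$. It follows that
$$M_h^m\le M_0^m+mM_0^{m-1}N_h+C\left(M_0^{m-2}N_h^2+N_h^m\right)-cM_0^{m-1}A_h .$$
By Lemma~\ref{L.mart}(b) and $t^{-1/2}\le a$, the bracket has expectation at most $C(h/t)(H(t)+a^{m-1}u)$. For $m=1$ the same inequality holds without the bracket.

Let $f=a$ if $m=1$, and $f=a^mY$ otherwise. We have $Q_t[\bar\rho^m;\bar\rho\le6kLa]\le C_Lf(t)$. Using \eqref{eq:loss} and choosing $L$ large, we get
$$H(t+h)\le\left(1-(m+3)\frac ht\right)H(t)+C_L\frac ht f(t).$$
Since $t^{m+2}f(t)$ is non-decreasing, $f(t+h)\ge(1-(m+2)h/t)f(t)$. By induction, $H\le Cf$ on the grid of times obtained by iterating $t\mapsto t+h$. For $m=1$ we have $H=u$, so $u\le Ca$ at all times by monotonicity. In particular $Y$ is finite, as needed for even $m$.

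Finally, let $t'\in[t/4,t/2]$ be a grid time. By \eqref{eq:transport}, Lemma~\ref{L.mart}(a) and \eqref{eq:jensen},
$$Q_t[e_m(\eta,p_v)]\le Q_{t'}[\rho_{v+t-t'}^m]\le H(t')\le CYa^m .$$
For $v\ge a^{-2}$, the result now follows from \eqref{eq:ej}.
\end{proof}

The lower bound needs three more lemmas, which use the following scales:
\begin{gather*}
K=(a\sqrt t)^{1/(20k)},\qquad \gamma=K^{-1/4},\qquad \sigma=tK^{-12},\qquad \tau=tK^{-6},\\
S=K^4a^{-2},\qquad w=2\lceil K\sqrt S\,\rceil,\qquad J=Kaw .
\end{gather*}
For large $t$ we have $K^{40k}=a^2t\ge\log t$ and $K^2a\to0$. Consequently $J=o(\sqrt S)$, $w=o(\sqrt\sigma)$ and $t/S\le K^{40k}$.

\begin{definition}
A quantity is {\em negligible} if it is $O(K^{-m}Y(t))$ for every $m$. An event is {\em rare} if its measure is negligible. These bounds are understood to be uniform over the stated ranges of all parameters.
\end{definition}

A union of $K^C$ rare events is rare. By the Cauchy--Schwarz inequality, a variable with second moment at most $K^CY$ has negligible expectation on a rare event. We use both facts without further comment.

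Let $t'\in[t/2,2t]$ and let $m$ be even. By Proposition~\ref{P.upper} and Lemma~\ref{L.mart}(b), every decomposition with $R\ge S$ satisfies
\begin{equation}\label{eq:moments}
E_{t'}[(N^*)^m]\le CY(a/K)^m,\qquad E_{t'}\Big[\sup_{r\le h}(M_r+A_r)^m\Big]\le CYa^m .
\end{equation}
For $R\ge2S$ and $v\ge0$, the difference $p_{R+v}(\cdot-x)-p_R$ is the convolution of $p_{R/2}$ with a function whose $\ell^1$ norm is at most $C(|x|+\sqrt v)/\sqrt R$. Hence Minkowski's inequality gives
\begin{equation}\label{eq:static}
Q_{t'}\left[|\rho_{R+v}(x)-\rho_R|^m\right]\le CY\left(a(|x|+\sqrt v)/\sqrt R\right)^m .
\end{equation}

We will also need a converse to \eqref{eq:transport}. Let $n=\lceil Ka\sqrt\tau\rceil$, which is at most $\sqrt\tau$, and let $r\le2\tau$. If $n_r>2n$, then at least $n/k$ depositions have occurred within distance $n$ of the mark. The decomposition with parameters $(\tau,2\tau)$ then has $A_r\ge cKa$, which is rare by \eqref{eq:moments}. Therefore, for $0\le F\le1$,
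\begin{equation}\label{eq:converse}
E_{t'}[F(\eta_r)]\le K^CQ_{t'+r}[F]+\text{negligible}.
\end{equation}

We now count depositions in small boxes. Mark every position at time $0$, and let {\em box} $i$ consist of the marks that start in $[iw-w/2,iw+w/2)$. Let $U_i$ be the moving interval between the marks that start at $iw\pm3w$. Let $\zeta_i$ be the first time at which $U_i$ contains more than $J$ particles or has been met by more than $J$ depositions. Before $\zeta_i$, distances between marks in $U_i$ have decreased by at most $kJ=o(\sqrt S)$.

Let $X_i\le J+1$ be the number of depositions during $(S,3S\wedge\zeta_i]$ whose block carries a mark of box $i$. For a large constant $C_0$, define, in terms of the initial configuration,
$$\mu_i=\frac{C_0}{g}\sum_{|x-iw|\le w}\int_S^{4S}\rho_v(x)^k\,dv,\qquad\text{and let}\qquad \bar\mu=\frac{KwaS}{t}.$$

\begin{lemma}\label{L.box}
For $t'\in[t/2,2t]$, the events $\{\zeta_i\le3S\}$ and $\{\mu_i>\bar\mu\}$ are rare under $P_{t'}$. For every initial configuration, $E^\eta[X_i]\le\mu_i$. If the elements of a finite set $I$ differ pairwise by at least $7$, then
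$$E^\eta\Big[\prod_{i\in I}X_i\Big]\le\prod_{i\in I}(\mu_i+\bar\mu).$$
\end{lemma}

\begin{proof}
Use the decomposition with parameters $(w^2,3S)$ at the mark that starts at $iw$. Both counts in the definition of $\zeta_i$ are at most $Cw\sup_r(M_r+A_r)$, so $\{\zeta_i\le3S\}$ is rare by \eqref{eq:moments}. Proposition~\ref{P.upper} gives $Q_{t'}[\mu_i^m]\le CY(\bar\mu/K)^m$, so $\{\mu_i>\bar\mu\}$ is rare too.

Let $\eta_r^x$ be the configuration seen from the mark that starts at $x$, and let $X_i(r)$ be the part of $X_i$ counted by time $r$. For $r\le3S\wedge\zeta_i$ define
$$\Phi_i(r)=X_i(r)+\frac{C_0}{g}\sum_{|x-iw|\le w}\int_{S\vee r}^{4S}e_k(\eta_r^x,p_{v-r})\,dv .$$
By Lemma~\ref{L.collapse}, a deposition increases none of the integrands. When a deposition on $B$ is counted in $X_i$, every position $y$ within distance $\sqrt S$ of $B$ carries one of the marks in the sum, and $v-r$ covers $[0,S]$. The sum of integrals therefore drops by at least
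$$\sum_y\int_0^S\prod_{z\in B}p_v(z-y)\,dv\ \ge\ c\int_1^Sv^{-(k-1)/2}\,dv\ \ge\ cg .$$
So for large $C_0$ no deposition increases $\Phi_i$. By \eqref{eq:swap}, $\Phi_i(r\wedge\zeta_i)$ is a supermartingale, and $E^\eta[X_i]\le\Phi_i(0)\le\mu_i$.

For the product we localize. Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. In the definition of $\Phi_i$, replace $p_v$ by the profile $\varphi_v(x)=p_v(x)\chi(x/w)$. It is still true that no deposition increases $\Phi_i$. By \eqref{eq:heat} and \eqref{eq:grad}, for $v\le4S$,
$$\Delta\varphi_v-\partial_v\varphi_v\le C(1+v)^{-3/2}e^{-cw/\sqrt{1+v}}\le Cw^{-3}e^{-cK}.$$
Before $\zeta_i$ at most $J$ particles contribute. By \eqref{eq:swap}, the drift of $\Phi_i$ due to swaps and to the passage of time is then at most
$$\frac{Cw}{g}\,J^kw^{-3}e^{-cK}\int_0^{4S}(1+v)^{-(k-1)/2}\,dv\ \le\ \frac{\bar\mu}{3S}.$$
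Consider the non-negative processes $\Phi_i(r)+\bar\mu(1-r/(3S))$ for $i\in I$, each stopped at its own $\zeta_i$. The intervals $U_i$ have disjoint interiors, so a swap changes at most one of these processes. A deposition increases none of them. Their product is therefore a supermartingale, which gives the last claim.
\end{proof}

The product bound prevents many depositions from happening together, and so the local density cannot drop suddenly.

\begin{lemma}\label{L.drop}
Let $t'\in[3t/4,t]$, $R\in[\sigma,\tau]$ and $h\le\tau$. In the decomposition with parameters $(R,h)$, the event $\{A_h>\gamma^2a\}$ is rare under $P_{t'}$.
\end{lemma}

\begin{proof}
Put $\ell=K\sqrt\tau$. By \eqref{eq:heat}, a deposition with $|b|>\ell$ contributes at most $C\sigma^{-1/2}e^{-K/4}e^{-|b|/\ell}$ to $A_h$. By Lemma~\ref{L.mart}(c), the expected total of these contributions is $a$ times a negligible quantity. Any other deposition contributes at most $C\sigma^{-1/2}$. It is therefore enough to show, for any fixed $c_1>0$, that it is rare to have more than $c_1\gamma^2a\sqrt\sigma$ depositions with $|b|\le\ell$.

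By \eqref{eq:transport} we may start from $Q_{t'-S}$ and count these depositions during $(S,S+\tau]$. At each time $jS\le\tau$, set up new boxes around the current position of the original mark. Write $X_{j,i}$, $\mu_{j,i}$ and $\zeta_{j,i}$ for the associated variables, with $|i|w\le2\ell$. By Lemma~\ref{L.box} and \eqref{eq:converse}, outside a rare event we have $\zeta_{j,i}>3S$ and $\mu_{j,i}\le\bar\mu$ for all of them.

In that case the region covered by the boxes of time $jS$ shrinks by at most $CkJ\ell/w=o(\ell)$ during the next $3S$ units of time. Thus every deposition with $|b|\le\ell$ during $((j+1)S,(j+2)S]$ is counted by some $X_{j,i}$. Our count is then at most
$$\Sigma=\sum_{j,i}X_{j,i}\,1(\mu_{j,i}\le\bar\mu).$$

Split the terms into $21$ classes according to $j$ modulo $3$ and $i$ modulo $7$. By Lemma~\ref{L.box} and the Markov property, a product of $l$ distinct terms from one class has expectation at most $(2\bar\mu)^l$. There are at most $C\ell\tau/(wS)$ terms, and each is at most $J+1$. Expanding the power, we get for every initial configuration
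$$E^\eta[\Sigma^m]\le C\left(\frac{\ell\tau}{wS}\,\bar\mu+J\right)^m\le C\left(\frac{a\sqrt\sigma}{K}\right)^m .$$
Hence $P^\eta(\Sigma>c_1\gamma^2a\sqrt\sigma)\le CK^{-m/2}$.

To recover the factor $Y$, note that the depositions counted in $\Sigma$ have $|b|\le3\ell$. By Lemma~\ref{L.mart}(c), the same probability is also at most $C\sum_{x\in\eta}e^{-|x|/\ell}$. The geometric mean of the two bounds is at most $CK^{-m/4}\sum_{x\in\eta}e^{-|x|/(2\ell)}$. Its integral under $Q_{t'-S}$ is at most $CK^{-m/4}\ell aY$. Since $\ell a\le K^{20k}$ and $m$ is arbitrary, the event is rare.
\end{proof}

The last lemma says that if the density is low on the scale $\sqrt\sigma$, then it is also low nearby and on smaller scales.

\begin{lemma}\label{L.flat}
For $v\in[S,2\sigma]$, $R\in[\sigma,2\sigma]$ and $|x|\le4K\sqrt\sigma$, the event $\{\rho_v(x)>\rho_R+9\gamma^2a\}$ is rare under $Q_t$.
\end{lemma}

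\begin{proof}
Let $\sigma'=K^4\sigma$, $v_1\in[S,\sigma']$ and $v_2\in[\sigma,\sigma']$. Start from $Q_{t-\tau}$ and use the decompositions with parameters $(v_1,\tau)$ and $(v_2,\tau)$. Outside a rare event, each of the following is at most $\gamma^2a$ in absolute value: the difference of the two initial values, by \eqref{eq:static}; the two martingales, by \eqref{eq:moments}; and the term $A_\tau$ of the second decomposition, by Lemma~\ref{L.drop}. The term $A_\tau$ of the first decomposition is non-negative. By \eqref{eq:transport}, the event $\{\rho_{v_1}>\rho_{v_2}+4\gamma^2a\}$ is therefore rare under $Q_t$.

Using this twice, together with shift invariance and \eqref{eq:static}, we have outside a rare event
$$\rho_v(x)\le\rho_{\sigma'}(x)+4\gamma^2a\le\rho_{\sigma'}+5\gamma^2a\le\rho_R+9\gamma^2a .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
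The upper bound is part of Proposition~\ref{P.upper}. We prove the lower bound in four steps.

\medskip
{\em Step 1: a starting time.} We claim that there are arbitrarily large $T$ with
\begin{equation}\label{eq:T}
u(T)\ge a(T)Y(T)/2 .
\end{equation}
On the original lattice, a given site is the left end of a $k$-mer with probability $(1-u(t))/k$. Let $n=k\lceil Ct\rceil$ with $C$ large. By finite speed of propagation, the states of sites $0$ and $n$ at time $t$ are asymptotically independent. So with probability at least $c$, site $0$ is such a left end and site $n$ is not. This forces a vacant site in $(0,n]$. Hence $u(t)\ge c/t$, and $t^2Y(t)\to\infty$.

Given $t$, choose $T$ with $(u(T)/a(T))\min\{1,T/t\}^2\ge Y(t)/2$. Since $u/a$ is bounded, $T\to\infty$ as $t\to\infty$. The inequality $\min\{1,s/T\}\min\{1,T/t\}\le\min\{1,s/t\}$ gives $Y(T)\min\{1,T/t\}^2\le Y(t)$, and \eqref{eq:T} follows.

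\medskip
{\em Step 2: a functional that detects low density.} Fix $m=480k+2$, so that $\gamma^{m-2}=(a^2t)^{-3}$. Let $\delta\in(0,1)$ be a constant to be chosen below, and take $T$ as in \eqref{eq:T} and large in terms of $\delta$. Constants that depend on $\delta$ are written $C_\delta$.

Define times by $t_1=T$ and $t_{j+1}=t_j+S(t_j)$ for $j\ge0$. A subscript $j$ on a scale denotes its value at $t_j$. Put $\theta_j=\delta a(t_j)$ and $\varepsilon_j=\theta_j/\theta_{j+1}-1$. Then $\varepsilon_j$ lies between two positive constant multiples of $S_j/t_j$. Define
$$V_j=Q_{t_j}\left[\left((1-\rho_{\sigma_j}/\theta_j)^+\right)^m\right].$$
Let $R_j=\sigma_{j+1}+S_j$, which lies in $[\sigma_j,2\sigma_j]$, and set
$$z_j=\rho_{R_j}/\theta_j,\qquad Z_j=(1-z_j)^+,\qquad G_j=Q_{t_j}[z_jZ_j^{m-1}].$$
By \eqref{eq:jensen}, $Q_{t_j}[Z_j^m]\le V_j$.

Take $t=t_j$ and use the decomposition with parameters $(\sigma_{j+1},S_j)$ under $P_{t_j}$. Write $M,N,A$ for its final values. Then
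$$1-M/\theta_{j+1}=1-z_j+d,\qquad\text{where }\ d=-\varepsilon_jz_j+(A-N)/\theta_{j+1}.$$
Taylor's formula and the inequality $Z_j^{m-2}\le\gamma^{-1}Z_j^{m-1}+\gamma^{m-2}$ give
$$\left((1-z_j+d)^+\right)^m\le Z_j^m+mZ_j^{m-1}d+C\left(\gamma^{-1}Z_j^{m-1}d^2+\gamma^{m-2}d^2+d^m\right).$$
The term $Z_j^{m-1}N$ has mean zero. By \eqref{eq:moments} and Lemma~\ref{L.drop}, the last two terms in the bracket have expectation at most $C_\delta\gamma^{m-2}Y$.

The first term in the bracket vanishes unless $z_j<1$, and in that case we bound the three parts of $\gamma^{-1}d^2$ separately. First, $\gamma^{-1}\varepsilon_j^2z_j^2=o(\varepsilon_j)z_j$. Second, Lemma~\ref{L.mart}(b) gives
$$\frac{E^\eta[N^2]}{\gamma\theta_{j+1}^2}\le\frac{CS_jz_j}{\gamma\sigma_j^{3/2}\theta_j}\le C_\delta K^{19-20k}\,\varepsilon_jz_j=o(\varepsilon_j)z_j .$$
Third, Lemma~\ref{L.drop} gives $\gamma^{-1}(A/\theta_{j+1})^2\le C_\delta\gamma A/\theta_j$ outside a rare event. Using \eqref{eq:transport}, we conclude that
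\begin{equation}\label{eq:step}
V_{j+1}\le V_j-\frac m2\,\varepsilon_jG_j+\frac{2m}{\theta_j}E_{t_j}[Z_j^{m-1}A]+C_\delta\gamma_j^{m-2}Y(t_j).
\end{equation}

\medskip
{\em Step 3: depositions are slow where the density is low.} We show that for $j\ge1$,
\begin{equation}\label{eq:slow}
\frac1{\theta_j}E_{t_j}[Z_j^{m-1}A]\le C\delta^{k-1}\varepsilon_{j-1}G_{j-1}+C_\delta\gamma_{j-1}^{m-2}Y(t_{j-1}),
\end{equation}
where $C$ does not depend on $\delta$. In this step $t=t_{j-1}$, $\theta=\theta_{j-1}$ and $R=R_{j-1}$.

By \eqref{eq:transport}, it is enough to bound the expectation under $P_t$, with $Z_j$ evaluated at time $S$ and $A$ accumulated during $(S,S+S_j]\subseteq(S,3S]$. This $A$ is part of the decomposition with parameters $(\sigma_{j+1},S+S_j)$, so $E_t[A]\le aY$ and \eqref{eq:moments} applies to it. In terms of the initial configuration, let
$$W(x)=\left((1-\rho_R(x)/\theta)^+\right)^{m-1}.$$
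By \eqref{eq:moments} and Lemmas~\ref{L.drop} and~\ref{L.flat}, outside a rare event the value of $\rho_{R_j}$ at time $S$ is at least the initial value of $\rho_R$ minus $11\gamma^2a$. Then $Z_j^{m-1}\le2^m(W(0)+\gamma^{m-1})$. So it remains to estimate $E_t[W(0)A]$.

A deposition contributes at most $C\sigma^{-1/2}e^{-|b|/(2\sqrt\sigma)}$ to $A$. Consider the boxes with $|i|w\le K\sqrt\sigma$. Outside a rare event they all have $\zeta_i>3S$. In that case, a deposition that carries a mark of box $i$ has $|b|\ge|i|w/2-3w$, and one that carries no mark of these boxes has $|b|\ge K\sqrt\sigma/3$. By Lemma~\ref{L.mart}(c), the expected contribution of the latter kind is $a$ times a negligible quantity. For the former kind we use $E^\eta[X_i]\le\mu_i$, and obtain
\begin{equation}\label{eq:WA}
E_t[W(0)A]\le\frac Cg\sum_{|x|\le2K\sqrt\sigma}\frac{e^{-|x|/(4\sqrt\sigma)}}{\sqrt\sigma}\int_S^{4S}Q_t[W(0)\rho_v(x)^k]\,dv+a\cdot\text{negligible}.
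\end{equation}

If $W(0)>0$, then $\rho_v(x)\le2\theta$ outside a rare event, by Lemma~\ref{L.flat}. Using shift invariance,
$$Q_t[W(0)\rho_v(x)^k]\le(2\theta)^{k-1}Q_t[W(-x)\rho_v]+a^k\cdot\text{negligible}.$$
For $|y|\le K\sqrt\sigma$, the same lemma gives $W(-x)\le2^m(W(y)+\gamma^{m-1})$ outside a rare event. These $y$ carry at least half of the mass of $p_{R-v}$, and
$$\sum_yp_{R-v}(y)\,Q_t[W(y)\rho_v]=Q_t[W(0)\rho_R]=\theta G_{j-1}.$$
Hence $Q_t[W(-x)\rho_v]\le C\theta G_{j-1}+C\gamma^{m-1}aY$. We substitute these bounds in \eqref{eq:WA}. Since $S\theta^{k-1}/g=\delta^{k-1}S/t$, we get \eqref{eq:slow}.

\medskip
{\em Step 4: conclusion.} Choose $\delta$ so that $C\delta^{k-1}\le1/4$ in \eqref{eq:slow}. When we sum \eqref{eq:step}, the terms containing $G_j$ telescope. Since $G_0\le Y(t_0)/\delta$ and $Y(t_j)\le4Y(T)$ for all $j\ge0$,
$$V_n\le V_1+C_\delta Y(T)\Big(\varepsilon_0+\sum_{j\ge0}\gamma_j^{m-2}\Big)\qquad\text{for all }n\ge1.$$
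An interval $[t,2t]$ contains at most $Ca^2t$ of the times $t_j$, and together they contribute at most $C(a^2t)^{-2}\le C(\log t)^{-2}$ to the sum. This is summable over dyadic values of $t$. Therefore $V_n\le V_1+o(Y(T))$ as $T\to\infty$, uniformly in $n$.

Now let $\bar V_j=Q_{t_j}[1]-V_j$. For $z\ge0$ we have $\min\{z,1\}\le1-((1-z)^+)^m\le mz$. Thus $\bar V_n\le m\,u(t_n)/\theta_n$. Also, $\min\{z,1\}\ge z/L-z^2/L^2$ for every $L\ge1$. Taking $L$ to be a large constant, \eqref{eq:T} and Proposition~\ref{P.upper} give
$$\bar V_1\ge Q_T\left[\min\{\rho_{\sigma_1}/a(T),1\}\right]\ge\frac{Y(T)}{2L}-\frac{CY(T)}{L^2}\ge cY(T).$$
Finally, $Q_{t_n}[1]\ge Q_T[1]-u(T)$, and $u(T)\le a(T)Y(T)=o(Y(T))$. Fixing one sufficiently large $T$, we obtain
$$\frac{m\,u(t_n)}{\delta\,a(t_n)}\ \ge\ \bar V_n\ \ge\ \frac c2\,Y(T)>0\qquad\text{for all }n\ge1.$$
Since $u$ is non-increasing, $t_n\to\infty$ and $t_{n+1}\le2t_n$, the lower bound holds at all times.
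\end{proof}

\section{Appendix}

The kernel $p_v(x)=e^{-2v}I_{|x|}(2v)$ is even and non-increasing in $|x|$. It satisfies the standard bounds
\begin{equation}\label{eq:heat}
p_v(x)\le\frac{C}{\sqrt{1+v}}\,e^{-|x|/\sqrt{1+v}},\qquad p_v(x)\ge\frac{c}{\sqrt v}\quad\text{if }v\ge1\text{ and }|x|\le C_1\sqrt v,
\end{equation}
where $c$ depends on $C_1$. The Bessel recurrence $p_v(x-1)-p_v(x+1)=(x/v)p_v(x)$ and monotonicity give
\begin{equation}\label{eq:grad}
|p_v(x\pm1)-p_v(x)|\le\frac{|x|\vee1}{v}\,p_v(x).
\end{equation}

The next result is the near-diagonal part of the Gaussian estimates of Delmotte \cite{Delmotte}. His setting is obtained by adding loops that make all degrees equal.

\begin{theorem}\label{T.Delmotte}
Consider a connected graph of bounded degree that satisfies volume doubling and the Poincar\'e inequality on balls. Let $q_v$ be the kernel of the walk that crosses each edge at rate one, and let $\mathrm{Vol}(x,r)$ be the number of vertices within distance $r$ of $x$. Then $q_v(x,y)\le C/\mathrm{Vol}(x,\sqrt v)$. Moreover, for every $C_1$ there is a $c>0$ such that $q_v(x,y)\ge c/\mathrm{Vol}(x,\sqrt v)$ whenever $v\ge1$ and $y$ is within distance $C_1\sqrt v$ of $x$.
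\end{theorem}

We apply it to $\Z_+^{k-1}$, where a step changes the first or the last coordinate by one, or moves one unit between adjacent coordinates. This graph is roughly isometric to the nearest-neighbor orthant. It therefore satisfies both hypotheses, and $\mathrm{Vol}(x,r)$ has order $(1+r)^{k-1}$.

Our last tool is the Burkholder--Rosenthal inequality \cite{Burkholder}, in its continuous-time form.

\begin{theorem}\label{T.BR}
Let $N$ be a c\`adl\`ag square integrable martingale with $N_0=0$ and predictable quadratic variation $\langle N\rangle$. For every integer $j\ge1$,
$$E\Big[\sup_{r\le h}|N_r|^{2j}\Big]\le C_j\,E\Big[\langle N\rangle_h^j+\sum_{r\le h}|N_r-N_{r-}|^{2j}\Big].$$
\end{theorem}

\end{document}
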